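\documentclass[11pt,reqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RG}{R\Gamma}\newcommand{\Rlim}{R\!\varprojlim}\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KC}{KC}\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\Cone}{Cone}
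\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{runin}{9pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{runin}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\begin{document}
\title{Poitou--Tate without restrictions on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Poitou--Tate sequence, with arbitrary ramification sets and Galois modules of arbitrary order, from global fields to all infinite finitely generated fields. The local term is an iterated restricted product over Parshin chains. It is locally compact, the image of global cohomology in it is discrete and cocompact, and it is self-dual when the order is invertible. Our main result is that in Kronecker dimension at least two the Tate--Shafarevich groups of this sequence vanish for every module and in every degree, provided that the ramification set contains a large enough divisor. The sequence then breaks into short exact sequences. In an appendix we answer a question of \v{C}esnavi\v{c}ius about noncommutative coefficients.
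\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[Poitou--Tate over a global field]
Let $S$ be the Dedekind scheme attached to a global field, and let $\Sigma$ be a set of places that includes the archimedean ones. For Cartier dual commutative finite flat $(S-\Sigma)$-groups $G$ and $G^D$ of any order, \v{C}esnavi\v{c}ius \cite[Thm.~5.1]{Ces15} put the Poitou--Tate sequence into the form
\begin{equation}\tag{$\star$}\label{old}
\dotsb\to H^n(S-\Sigma,G)\to H^n(\bA^\Sigma,G)\to H^{2-n}(S-\Sigma,G^D)^*\to H^{n+1}(S-\Sigma,G)\to\dotsb,
\end{equation}
where $\bA^\Sigma$ is the ring of adeles at the places in $\Sigma$. The adelic groups for $G$ and $G^D$ are Pontryagin dual, and the images of global cohomology are discrete cocompact orthogonal complements. The kernels of the localization maps are finite, and it has been known since Wang's counterexample that they may be nonzero even if $\Sigma$ consists of all the places.

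We extend this picture to higher dimensions, and show that there the kernels disappear.
\end{pp}

\begin{pp}[Poitou--Tate in every dimension]
Let $X$ be an integral proper $\bZ$-scheme of dimension $d\ge1$ with generic point $\eta$ and function field $K$. Thus $K$ is an arbitrary finitely generated field of Kronecker dimension $d$. Let $\Sigma\subset X\setminus\{\eta\}$ be stable under specialization, and let $F$ be a constructible sheaf of finite abelian groups on $X$. We define adelic cohomology groups $H^n(\bA^\Sigma,F)$ following the pattern of the adeles of Parshin and Beilinson \cite{Par76,Bei80}, and we obtain an exact sequence of locally compact groups (Theorem \ref{PT})
\begin{equation}\tag{$\bigstar$}\label{new}
\dotsb\to H^n(X-\Sigma,F)\to H^n(\bA^\Sigma,F)\to H^{2d-n}(X-\Sigma,F^D)^*\to H^{n+1}(X-\Sigma,F)\to\dotsb.
\end{equation}

The main case is $\Sigma=X\setminus\{\eta\}$, in which we write $\bA_K$ for $\bA^\Sigma$. Then \eqref{new} depends only on $K$ and on the finite Galois module $M=F_\eta$. If $M$ is killed by an integer $m$ that is invertible in $K$, then $M^D=\Hom(M,\mu_m^{\otimes d})$, and the cup product
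\[
H^n(\bA_K,M)\times H^{2d-n}(\bA_K,M^D)\to\bQ/\bZ
\]
is a Pontryagin duality under which the images of Galois cohomology are discrete cocompact orthogonal complements (Theorem \ref{selfdual}).
\end{pp}

\begin{pp}[The Hasse principle in dimension at least two]
Our main result, Theorem \ref{main}, implies that \emph{if $d\ge2$, then for every finite Galois module $M$ over $K$ and every $n$ the sequence}
\begin{equation}\tag{$\bigstar\bigstar$}\label{short}
0\to H^n(K,M)\to H^n(\bA_K,M)\to H^{2d-n}(K,M^D)^*\to0
\end{equation}
\emph{is exact}. There is no condition on the order of $M$, on the Galois action, on the characteristic, or on real places. The result has an equivalent form that involves no adeles: on every small enough open $V\subset X$, the maps
\[
H^n_c(V,F)\to H^n(V,F)
\]
vanish in all degrees.

For $d\ge2$ an adelic class records both local classes and their gluing along chains of subvarieties, and the gluing is essential in \eqref{short}. For instance, the Brauer group of an arithmetic surface is invisible at every point and every curve but is seen by $H^2(\bA_K,\mu_m)$ (Example \ref{brauer}).
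\end{pp}

\begin{rem}
Saito \cite{Sai89} and Geisser--Schmidt \cite{GS18} proved Poitou--Tate sequences for varieties over a global field $k$ and for their integral models. There the local terms are indexed by the places of $k$, and cohomology is dual to compactly supported cohomology. In \eqref{short} the local term is built from points of all dimensions and both global terms are Galois cohomology groups, as in the class field theory of Kato--Saito \cite{KaS86}.
\end{rem}

\begin{rem}
As in \cite{Ces15}, the global input for \eqref{new} is Artin--Verdier duality, which we use in Geisser's form \cite{Gei10}. For invertible coefficients, its limit at the generic point appears in the appendix of \cite{KS12} as a duality between Galois cohomology and Galois cohomology with compact supports. The existence of a long exact sequence with \emph{some} middle term is formal from this. What \S\S\ref{s-adeles}--\ref{s-PT} add is the adelic description of this term, its topology, and its self-duality.
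\end{rem}

\begin{rem}
The input for \eqref{short} is Kato's cohomological Hasse principle \cite{Kat86}, proved by Kerz--Saito \cite{KS12} and Jannsen \cite{Jan16}. It directly settles the case $M=\mu_m^{\otimes d}$ and $n=d+1$. The general case is not a matter of d\'evissage, since for $d=1$ Kato's principle holds and \eqref{short} fails. We use Kato complexes with an action of a finite group, which also occur in \cite{KS13}, together with a version of the classical observation that a place with full decomposition group forces Tate--Shafarevich groups to vanish.
\end{rem}

\begin{pp}[An outline of the paper]
In \S\ref{s-adeles} we define adelic cohomology and compare it with compactly supported cohomology. We topologize it in \S\ref{s-top} and deduce \eqref{new} and self-duality in \S\ref{s-PT}. The main result is proved in \S\ref{s-sha}. The idea is that a locally trivial class of degree $d+1$ is governed by the equivariant Kato complex of a smooth proper model of a splitting field. For $d\ge2$, Hilbert irreducibility supplies an invariant proper subvariety that already carries the relevant homology, so the class dies at the generic point. In \S\ref{s-surf} we make the results explicit for $d=2$ and identify our adelic cohomology with the \'etale cohomology of Parshin's adele rings. Appendix \ref{app} answers \cite[Question 4.13]{Ces15}.

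Two features of \cite{Ces15} are not extended here. We do not treat non-\'etale finite flat group schemes, and for $d\ge3$ we do not compare our groups with the cohomology of abstract rings (see Remark \ref{rings-rem}).
\end{pp}

\begin{pp}[Notation]
We keep $X$, $\eta$, $K$, $d$, $\Sigma$, and $F$ as above, fix an integer $m\geq 1$ that kills $F$, and set $\Lambda:=\bZ/m\bZ$. Where $m$ is invertible, $\Lambda(a):=\mu_m^{\otimes a}$. We let $\Sigma_e$ be the set of $y\in\Sigma$ whose closure $\ov y$ has dimension $e$. An open $U\subset X$ is \emph{admissible} if $X\setminus U\subset\Sigma$. The letters $U$ and $V$ denote admissible opens, and
\[
\textstyle\RG(X-\Sigma,-):=\varinjlim_U\RG(U,-).
\]
For a locally closed $W\subset X$ we write $\iota_W$ for the inclusion and set $G_W:=\iota_{W!}\iota_W^*G$.
\end{pp}

\begin{pp}[Conventions]
Outside Appendix \ref{app}, cohomology is \'etale. Derived categories are regarded as stable $\infty$-categories, so fibers and limits of complexes are functorial and are meant in the homotopical sense. The total fiber of a cube is the fiber of the map from its initial vertex to the limit of the other vertices. It may be computed by taking fibers in one direction at a time. Locally compact groups are Hausdorff, and $A^*$ is the Pontryagin dual of $A$.
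\end{pp}

\section{Adelic cohomology as an iterated restricted product}\label{s-adeles}

In this section we define the local term of \eqref{new} and prove, in Theorem \ref{compare}, that it measures the difference between cohomology with and without compact supports.

\begin{pp}[Compact supports]
For $G\in D(X,\Lambda)$, let $\Phi(G)$ be the Tate cohomology complex of $\Gal(\bC/\bR)$ with coefficients in $\RG(X_\bC,G)$. We set
\[
\RG_c(X,G):=\fib\big(\RG(X,G)\to\Phi(G)\big)\qquad\text{and}\qquad\RG_c(W,G):=\RG_c(X,G_W).
\]
For constructible sheaves this is the usual compactly supported cohomology with the modification at infinity (see \cite[\S2]{GS18}). It does not depend on the compactification $X$ of $W$, and the groups $H^n_c(W,F)$ are finite by \cite[Thm.~7.8]{Gei10}.
\end{pp}

\begin{pp}[The adelic cube]\label{cube}
For an exact functor $T\colon D(X,\Lambda)\to D(\Lambda)$ and $0\le e<d$, define
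\[
(\Pi_eT)(G):=\prod_{y\in\Sigma_e}\varinjlim_{W}T(R\iota_{W*}\iota_W^*G)\qquad\text{and}\qquad(\Pi_dT)(G):=\varinjlim_UT(R\iota_{U*}\iota_U^*G),
\]
where $W$ ranges over the dense opens of $\ov y$. Each operation $\Pi_e$ is exact in $T$ and comes with a natural map $T\to\Pi_eT$. We define functors $A_I$ for $I\subset\{-1,0,\dotsc,d\}$ by
\[
A_\emptyset:=\RG(X,-),\qquad A_{\{-1\}}:=\Phi,\qquad A_{I}:=\Pi_eA_{I\setminus\{e\}}\quad\text{if }e=\max I\ge0.
\]
They form a cube: the cube on $\{-1,\dotsc,e\}$ is the map from the cube on $\{-1,\dotsc,e-1\}$ to its image under $\Pi_e$. We have $A_{\{d\}}(F)=\RG(X-\Sigma,F)$, and we define \emph{adelic cohomology} and the localization map by
\[
\loc\colon\RG(X-\Sigma,F)\to\RG(\bA^\Sigma,F):=\Rlim_{\{d\}\subsetneq I}A_I(F).
\]
Finally, we set
\[
\Sha^n(F):=\Ker\big(H^n(X-\Sigma,F)\to H^n(\bA^\Sigma,F)\big).
\]

Products and filtered direct limits are exact, so $H^t(A_I(F))$ is obtained by alternating these two operations over the chains of specializations whose dimensions are the nonnegative elements of $I$. This is what we mean by an iterated restricted product. These groups form the first page of a spectral sequence
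\[
\textstyle E_1^{s,t}=\bigoplus_{d\in I,\ \#I=s+2}H^t(A_I(F))\ \Longrightarrow\ H^{s+t}(\bA^\Sigma,F),\qquad s\ge0.
\]
\end{pp}

\begin{eg}
Let $d=1$ and let $X$ be normal. Then $A_{\{-1,0,1\}}=0$, the complex $A_{\{-1,1\}}(F)$ computes Tate cohomology at the real places, and
\[
\textstyle H^n(A_{\{0,1\}}(F))=\varinjlim_U\Big(\prod_{v\in X\setminus U}H^n(K_v,F)\times\prod_{v\in U\cap\Sigma}H^n(\cO_v,F)\Big).
\]
By \cite[Thm.~2.18]{Ces15}, for finite \'etale coefficients we recover the middle term of \eqref{old}.
\end{eg}

\begin{lemma}\label{tfib}
For $-1\le e<d$, the total fiber $T_e$ of the cube $(A_I)_{I\subset\{-1,\dotsc,e\}}$ satisfies
\[
T_e(G)\cong\Rlim_Z\RG_c(X\setminus Z,G),
\]
where $Z$ ranges over the closed subsets of $X$ that lie in $\Sigma$ and have dimension $\le e$. The isomorphism is functorial in $G$ and compatible with the maps to $\RG_c(X,G)$.
\end{lemma}

\begin{proof}
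For $e=-1$ this is the definition of $\RG_c$. Let $e\ge0$ and assume the claim for $T:=T_{e-1}$. Then $T$ kills every complex supported on a closed subset of dimension $<e$ that lies in $\Sigma$. Since $\Pi_e$ is exact, $T_e=\fib(T\to\Pi_eT)$. Consider the square
\[
\begin{array}{ccc}
T(G)&\longrightarrow&(\Pi_eT)(G)\\
\downarrow&&\downarrow\\
\Rlim_ZT(G_Z)&\longrightarrow&\Rlim_Z(\Pi_eT)(G_Z),
\end{array}
\]
with $Z$ as in the statement. The right arrow is an isomorphism because the factor indexed by $y$ is the same for $G$ and for $G_Z$ as soon as $y\in Z$.

For a fixed $Z$ the set $Z\cap\Sigma_e$ is finite, and the other factors of $(\Pi_eT)(G_Z)$ vanish. For any dense opens $W_y\subset\ov y$, the cone of
\[
\textstyle G_Z\to\bigoplus_{y\in Z\cap\Sigma_e}R\iota_{W_y*}\iota_{W_y}^*G
\]
is supported on a closed subset of $Z$ of dimension $<e$, so it is killed by $T$. Hence the bottom arrow is an isomorphism too. It follows that $T_e(G)\cong\Rlim_ZT(G_{X\setminus Z})$, and we conclude by inserting the formula for $T$.
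\end{proof}

\begin{pp}[The finite levels]\label{levels}
For $V\subset U$, put $G:=R\iota_{U*}\iota_U^*F$ and $Z:=X\setminus V$, and define
\[
B(V,U;F):=\RG(X,G_Z)\times_{\Phi(G_Z)}\Phi(G).
\]
The fiber of the map $\RG(X,G)\to B(V,U;F)$ is the fiber of $\RG_c(X,G)\to\RG_c(X,G_Z)$. Thus we have an exact triangle
\begin{equation}\label{tri-fin}
\RG_c(V,F)\to\RG(U,F)\to B(V,U;F).
\end{equation}
\end{pp}

\begin{thm}\label{compare}
There is a functorial exact triangle
\[
\Rlim_V\RG_c(V,F)\to\RG(X-\Sigma,F)\xrightarrow{\loc}\RG(\bA^\Sigma,F),
\]
and $\RG(\bA^\Sigma,F)\cong\varinjlim_U\Rlim_{V\subset U}B(V,U;F)$.
\end{thm}

\begin{proof}
The fiber of $\loc$ is $\varinjlim_UT_{d-1}(R\iota_{U*}\iota_U^*F)$. By Lemma \ref{tfib}, this system is constant with value $\Rlim_V\RG_c(V,F)$. This gives the triangle, and comparison with \eqref{tri-fin} gives the formula.
\end{proof}

In particular, for $\Sigma=X\setminus\{\eta\}$ the triangle depends only on $K$ and on $M=F_\eta$.

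\section{Topology on adelic cohomology}\label{s-top}

As in dimension one, the neighborhoods of $0$ will consist of integral classes that vanish along a large closed subset.

\begin{pp}[The basic subgroups]
Set
\[
\textstyle P^n(F):=\varprojlim_VH^n_c(V,F)\qquad\text{and}\qquad L^n_U(F):=H^n\big(\Rlim_{V\subset U}B(V,U;F)\big).
\]
The groups $H^n_c(V,F)$ are finite, so $P^n(F)$ is profinite and equals $H^n(\Rlim_V\RG_c(V,F))$. From \eqref{tri-fin} we get exact sequences
\begin{equation}\label{les}
P^n(F)\to H^n(U,F)\to L^n_U(F)\xrightarrow{\partial}P^{n+1}(F)\to H^{n+1}(U,F),
\end{equation}
whose direct limit over $U$ is the cohomology sequence of Theorem \ref{compare}. Fix $n$ and, for $V\subset U$, set
\[
C(V,U):=\Ker\big(L^n_U(F)\to H^n(B(V,U;F))\big),\qquad P(V):=\Ker\big(P^{n+1}(F)\to H^{n+1}_c(V,F)\big).
\]
\end{pp}

\begin{lemma}\label{local-iso}
For every $U$ and all small enough $V\subset U$, the map $\partial\colon C(V,U)\to P(V)$ is bijective.
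\end{lemma}

\begin{proof}
An element $x\in P(V)$ dies in $H^{n+1}(U,F)$, so $x=\partial b$ for some $b\in L^n_U(F)$. By \eqref{tri-fin}, the image of $b$ in $H^n(B(V,U;F))$ comes from some $a\in H^n(U,F)$. Then $b-a\in C(V,U)$ maps to $x$.

The images of the $H^n_c(V,F)$ in $H^n(U,F)$ form a decreasing family of finite groups. By compactness, they equal the image of $P^n(F)$ once $V$ is small. For such $V$, let $b\in C(V,U)$ satisfy $\partial b=0$. Then $b$ comes from some $a\in H^n(U,F)$. By \eqref{tri-fin}, $a$ comes from $H^n_c(V,F)$, hence from $P^n(F)$. Thus $b=0$.
\end{proof}

For $U'\subset U$ and $V$ small, the lemma shows that $C(V,U)\to C(V,U')$ is bijective. Therefore the images of all the $C(V,U)$ in $H^n(\bA^\Sigma,F)$ form a filtered family of subgroups. We topologize $H^n(\bA^\Sigma,F)$ by taking them as a basis of neighborhoods of $0$.

\begin{prop}\label{top}
The map $\partial\colon H^n(\bA^\Sigma,F)\to P^{n+1}(F)$ restricts to a topological isomorphism between open subgroups. Consequently,
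\begin{enumerate}[label={\upshape(\alph*)}]
\item $H^n(\bA^\Sigma,F)$ is locally compact and $\sigma$-compact;
\item the image of $H^n(X-\Sigma,F)$ in $H^n(\bA^\Sigma,F)$ is closed, discrete, and cocompact;
\item $\Sha^{n+1}(F)\cong P^{n+1}(F)/\im\partial$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{local-iso}, since the $P(V)$ form a basis of neighborhoods of $0$ in $P^{n+1}(F)$. Hence $H^n(\bA^\Sigma,F)$ has a profinite open subgroup, $\Ker\partial=\im(\loc)$ is discrete, and $\im\partial$ is open, so compact and of finite index. The group $H^n(X-\Sigma,F)$ is countable, which gives $\sigma$-compactness.
\end{proof}

\section{Poitou--Tate}\label{s-PT}

We now combine the preceding sections with Artin--Verdier duality.

\begin{pp}[The dual of $F$]\label{AV}
Let $\bZ^c_X$ be Bloch's complex of relative zero-cycles, and set
\[
F^D:=R\mathcal{H}om(F,\bZ^c_X)[1-2d].
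\]
By \cite[Thm.~7.8]{Gei10} (see also \cite[\S4]{GS18}), the Yoneda pairing and the trace give perfect pairings of finite groups
\begin{equation}\label{AVpair}
H^n_c(V,F)\times H^{2d+1-n}(V,F^D)\to\bQ/\bZ.
\end{equation}
The Beilinson--Lichtenbaum conjecture, which is assumed there, is now a theorem of Rost and Voevodsky. Extension by zero is dual to restriction, so in the limit we get
\begin{equation}\label{AVlim}
P^{n+1}(F)\cong H^{2d-n}(X-\Sigma,F^D)^*.
\end{equation}

We say that we are in \emph{the lisse case} if some admissible $U$ is smooth over $\bZ[\frac1m]$ or over some $\bF_p$ with $p\nmid m$, and $F|_U$ is locally constant. In this case we only use opens contained in such a $U$. On them $F^D\cong\mathcal{H}om(F,\Lambda(d))$ by \cite[\S3]{GS18}, so $F^{DD}\cong F$. Moreover, \eqref{AVpair} is the Yoneda pairing followed by a trace $\tr\colon H^{2d+1}_c(V,\Lambda(d))\to\bQ/\bZ$ that is compatible with shrinking $V$ (compare \cite[II.7]{Mil06}). If $\Sigma=X\setminus\{\eta\}$, then we are in the lisse case whenever $m$ is invertible in $K$.
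\end{pp}

\begin{thm}\label{PT}
For every $X$, $\Sigma$, and $F$, the sequence \eqref{new} is exact. Its maps are continuous and strict when the cohomology groups of $X-\Sigma$ are taken to be discrete.
\end{thm}

\begin{proof}
Combine Theorem \ref{compare}, Proposition \ref{top}, and \eqref{AVlim}.
\end{proof}

\begin{pp}[The adelic pairing]
Assume that we are in the lisse case. The functor $\Phi$ and the transformation $\RG(X,-)\to\Phi$ are lax symmetric monoidal (see \cite[Thm.~I.3.1]{NS18}). Hence so are $B(V,U;-)$ and $\RG(U,-)\to B(V,U;-)$, compatibly in $U$ and $V$. Theorem \ref{compare} therefore equips adelic cohomology with graded commutative cup products, and we define
\begin{equation}\label{pairing}
H^n(\bA^\Sigma,F)\times H^{2d-n}(\bA^\Sigma,F^D)\to\bQ/\bZ,\qquad\langle b,b'\rangle:=\tr\partial(b\cup b').
\end{equation}
For $b\in L^n_U(F)$ and $b'\in L^{2d-n}_U(F^D)$, the value $\langle b,b'\rangle$ depends only on the images of $b$ and $b'$ in the cohomology of $B(U,U;-)$. Thus the pairing is locally constant, and in particular continuous.

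A class $a\in H^{2d-n}(U,F^D)$ is a morphism $F\to\Lambda(d)[2d-n]$ on $U$, and cup product with $\loc(a)$ is the map induced by this morphism. By the functoriality of $\partial$, we get, up to a sign that depends only on $n$,
\begin{equation}\label{compat}
\langle b,\loc(a)\rangle=(\partial b)(a),
\end{equation}
where $\partial b$ is regarded as a character through \eqref{AVlim}.
\end{pp}

\begin{thm}\label{selfdual}
In the lisse case, the pairing \eqref{pairing} is a Pontryagin duality. The images of $H^n(X-\Sigma,F)$ and $H^{2d-n}(X-\Sigma,F^D)$ are orthogonal complements, and
\[
\Sha^{n+1}(F)\cong\Sha^{2d-n}(F^D)^*.
\]
\end{thm}

\begin{proof}
Let $A$ and $A'$ be the two groups in \eqref{pairing}, and let $D\subset A$ and $D'\subset A'$ be the images of global cohomology. By \eqref{compat}, $D$ is orthogonal to $D'$, and inside $P^{n+1}(F)=H^{2d-n}(X-\Sigma,F^D)^*$ we have
\begin{equation}\label{incl}
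A/D\cong\im\partial\ \subset\ \Sha^{2d-n}(F^D)^\perp=(D')^*.
\end{equation}
These subgroups have the finite indices $\#\Sha^{n+1}(F)$ and $\#\Sha^{2d-n}(F^D)$, so the first of these numbers is at least the second. Replacing $(F,n)$ by $(F^D,2d-n-1)$ gives the opposite inequality. Hence \eqref{incl} is an equality. This proves the duality for $\Sha$ and shows that the pairing induces $A/D\cong(D')^*$.

By symmetry, it also induces $A'/D'\cong D^*$. Thus the outer vertical arrows in
\[
\begin{array}{ccccccccc}
0&\to&D&\to&A&\to&A/D&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(A'/D')^*&\to&(A')^*&\to&(D')^*&\to&0
\end{array}
\]
are isomorphisms. The middle arrow is then a continuous bijection with $\sigma$-compact source, so it is a topological isomorphism. The claim about orthogonal complements also follows from the diagram.
\end{proof}

\section{Vanishing of the Tate--Shafarevich groups}\label{s-sha}

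Throughout this section $d\ge2$. Until Theorem \ref{main} we take $\Sigma=X\setminus\{\eta\}$ and $M=F_\eta$, so that
\begin{equation}\label{sha-image}
\textstyle\Sha^n(M)=\im\big(\varprojlim_VH^n_c(V,F)\to H^n(K,M)\big).
\end{equation}
The assumption on $d$ enters through the following lemma, whose point $y$ would be $\eta$ if $d$ were $1$.

\begin{lemma}\label{inert}
For every connected finite \'etale cover $V'\to V$ of a small enough $V$, there is a point $y\in V$ that has a single preimage in $V'$ and whose residue field is a global field of the same characteristic as $K$.
\end{lemma}

\begin{proof}
Let $R_0$ be $\bZ$ or $\bF_p[t]$, according to the characteristic of $K$, and let $k_0$ be its fraction field. The field $K$ is a finite separable extension of $k_0(t_1,\dotsc,t_{d-1})$. We may therefore shrink $V$ until $V'$ is an integral finite \'etale cover of an open $\Omega\subset\Spec R_0[t_1,\dotsc,t_{d-1}]$. Since $k_0$ is Hilbertian, some point of $\Omega(k_0)$ has a single preimage in $V'$. Its image in $V$ is the desired $y$.
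\end{proof}

\begin{prop}\label{p-part}
If $K$ has characteristic $p>0$ and $M$ is a $p$-group, then $\Sha^n(M)=0$ for all $n$.
\end{prop}

\begin{proof}
Since $\mathrm{cd}_pK\le1$, we may assume that $n\le1$. After shrinking, an element of $\Sha^n(M)$ is the generic fiber of a class $\alpha\in H^n(U,F)$ that comes from $P^n(F)$. Shrinking further, we may assume that $\alpha$ is inflated from $H^n(\Gamma,M)$, where $\Gamma$ is the group of a connected Galois cover of $U$ that trivializes $F$. Choose $y$ as in Lemma \ref{inert} for this cover. The class $\alpha$ comes from $H^n_c(U\setminus\ov y,F)$, so it vanishes at $y$. The absolute Galois group of $\kappa(y)$ surjects onto $\Gamma$, and inflation is injective in degrees $\le1$. Hence $\alpha=0$.
\end{proof}

From now until Theorem \ref{main}, we assume that $m$ is invertible in $K$.

\begin{pp}[Kato complexes]\label{kato}
Let $W$ be a scheme of finite type over $\bF_p$ with $p\nmid m$, over $\bQ$, or over a completion $\bQ_v$. For $w\in W$, set $a(w):=\dim\ov w$ in the first case and $a(w):=\dim\ov w+1$ in the others. The Kato complex $\KC(W)$ of \cite{Kat86} is the homological complex with terms
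\[
\textstyle\KC_a(W)=\bigoplus_{a(w)=a}H^{a+1}(\kappa(w),\Lambda(a))
\]
and with differentials given by residues. It is covariant for proper morphisms.

Suppose that $W$ is smooth and that its generic points have $a(w)=d$ and cohomological dimension $\le d+1$. By Bloch--Ogus \cite{BO74}, the Zariski sheaves $\mathcal H^q(\Lambda(d))$ then vanish for $q>d+1$, and the Gersten resolution of $\mathcal H^{d+1}(\Lambda(d))$ computes its cohomology. By \cite{JSS14}, the global sections of this resolution form $\KC(W)$, up to the signs of the differentials. Projection to the top cohomology sheaf therefore gives a map
\[
\varepsilon\colon\RG(W,\Lambda(d))[2d+1]\to\KC(W).
\]
It is functorial for automorphisms of $W$ and for the base change from $\bQ$ to $\bQ_v$. Its composite with the projection $\KC(W)\to\KC_d(W)[d]$ is restriction to the generic points followed by projection to $H^{d+1}$.
\end{pp}

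\begin{thm}[Kerz--Saito, Jannsen]\label{KSJ}\hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item \textup{(\cite[Thm.~0.4]{KS12}; see also \cite[Thm.~0.6]{Jan16}.)} For a connected smooth proper $\bF_p$-scheme $W$, the sum of the corestrictions to $H^1(\bF_p,\Lambda)=\Lambda$ is a quasi-isomorphism $\KC(W)\to\Lambda$.
\item \textup{(\cite[Thm.~0.5]{Jan16}.)} For a connected smooth projective $\bQ$-scheme $W$, the sum of the local invariants is a quasi-isomorphism
\[
\textstyle\KC'(W):=\Cone\big(\KC(W)\to\bigoplus_v\KC(W_{\bQ_v})\big)\to\Lambda[1].
\]
\end{enumerate}
\end{thm}

Both quasi-isomorphisms commute with proper pushforward. For $W$ of dimension $0$, part (b) is the Albert--Brauer--Hasse--Noether theorem.

\begin{pp}[An equivariant model]\label{model}
Put $N:=M(-d)$. We choose a finite normal extension $L/K$ that trivializes $N$, set $\Gamma:=\Aut(L/K)$, and construct a proper model $\cY$ of $L$ with a $\Gamma$-action and a $\Gamma$-invariant map $f\colon\cY\to X$.

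In characteristic $p$ we use de Jong's equivariant alterations \cite[5.13 and 5.15]{dJ97}. After enlarging $L$, they provide such a $\cY$ that is smooth over $\bF_p$, and we set $Y:=\cY$.

In characteristic $0$ we require that $\sqrt{-1}\in L$. By birational invariance we may take $X$ to be projective. Let $Y$ be a $\Gamma$-equivariant projective resolution of the normalization of $X_\bQ$ in $L$. Choose a projective model $\cY_0\to X$ of $Y$, and let $\cY$ be the closure of $Y$ in $\prod_{\gamma\in\Gamma}\cY_0$ under the embedding given by the action. Then $\cY_\bQ=Y$.

In both cases $Y$ is connected, smooth, and proper over the prime field, and $L$ has cohomological dimension $\le d+1$. For small $V$, the map $V':=f^{-1}(V)\to V$ is a $\Gamma$-torsor up to a universal homeomorphism, which does not affect \'etale cohomology. The sheaf $f_*\Lambda(d)$ on $V$ has stalks that are free of rank one over $\Lambda[\Gamma]$, and
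\[
F|_V\cong f_*\Lambda(d)\otimes^{\mathbb L}_{\Lambda[\Gamma]}N.
\]
For a complex $C$ of $\Lambda[\Gamma]$-modules we abbreviate $C_N:=C\otimes^{\mathbb L}_{\Lambda[\Gamma]}N$. The last display gives a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
\RG_c(V',\Lambda(d))_N&\longrightarrow&\RG(L,\Lambda(d))_N\\
\downarrow&&\downarrow\\
\RG_c(V,F)&\longrightarrow&\RG(K,M),
\end{array}
\end{equation}
compatibly with shrinking $V$. The right arrow need not be an isomorphism if $K$ is formally real, but we will only use the left one.
\end{pp}

\begin{lemma}\label{orbits}
The left arrow of \eqref{square} is an isomorphism.
\end{lemma}

\begin{proof}
The arrow is defined for every finite $\Lambda[\Gamma]$-module $N$. Let $E(N)$ be its cone. It vanishes if $N$ is free, so an exact sequence $0\to N'\to\Lambda[\Gamma]^r\to N\to0$ gives $E(N)\cong E(N')[1]$. By \eqref{AVpair}, the compactly supported cohomology of a locally constant sheaf on $V$ vanishes in degrees $>2d+1$, so every $E(N)$ lies in cohomological degrees $\le2d+1$. Iterating, we find that $E(N)$ lies in degrees $\le2d+1-i$ for every $i$.
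\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
We have $\Sha^n(M)=0$ for $n\ge d+1$.
\end{prop}

\begin{proof}
By Lemma \ref{orbits}, the map in \eqref{sha-image} factors through $H^n(\RG(L,\Lambda(d))_N)$. This group vanishes for $n>d+1$, so let $n=d+1$. The group then equals
\[
H^{d+1}(L,\Lambda(d))\otimes_{\Lambda[\Gamma]}N=\KC_d(Y)\otimes_{\Lambda[\Gamma]}N.
\]
Fix an element
\[
\textstyle\gamma\in\varprojlim_VH^{d+1}_c(V,F)=\varprojlim_VH^{d+1}\big(\RG_c(V',\Lambda(d))_N\big).
\]
The $\Gamma$-equivariant maps
\begin{equation}\label{chain}
\RG_c(V',\Lambda(d))\to\RG(\cY,\Lambda(d)_{V'})\to\RG(Y,\Lambda(d))\xrightarrow{\varepsilon}\KC(Y)[-2d-1]
\end{equation}
send $\gamma$ to a class $\xi\in H_d(\KC(Y)_N)$ that does not depend on $V$. It suffices to prove that $\xi$ is killed by the projection
\[
\pi\colon\KC(Y)\to\KC_d(Y)[d]
\]
to the term at the generic point. By Lemma \ref{inert}, there is a point $y\in Y$ that is fixed by $\Gamma$ and whose residue field is a global field.

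Suppose that $K$ has characteristic $p$. The normalization $C$ of $\ov y$ is a connected smooth proper curve with a $\Gamma$-action. By Theorem \ref{KSJ} (a), the $\Gamma$-equivariant map $\KC(C)\to\KC(Y)$ is a quasi-isomorphism. Hence $\xi$ comes from $H_d(\KC(C)_N)$. Since $d\ge2$, we have $\KC_d(C)=0$. Thus the composite of $\KC(C)\to\KC(Y)$ with $\pi$ is the zero map of complexes, and $\pi(\xi)=0$.

Suppose that $K$ has characteristic $0$. We first check that $\xi$ dies in $H_d(\KC(Y_{\bQ_v})_N)$ for every place $v$. For $v=\infty$ the complex is zero, because $Y_\bR$ is a scheme over $\bC$. For a prime $q$, compute $\xi$ using a $V$ on which $q$ is invertible. The map $\RG(\cY,\Lambda(d)_{V'})\to\RG(Y_{\bQ_q},\Lambda(d))$ factors equivariantly through
\[
\RG(\cY_{\bZ_q},\Lambda(d)_{V'})\cong\RG(\cY_{\bF_q},\Lambda(d)_{V'})=0,
\]
where the isomorphism is proper base change. Since $\varepsilon$ commutes with passage to $\bQ_q$, the local vanishing follows from \eqref{chain}.

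Consequently $\xi$ is the boundary of a class in $H_{d+1}(\KC'(Y)_N)$. The point $y$ is now a closed point of $Y$. By Theorem \ref{KSJ} (b), applied to $y$ and to $Y$, the $\Gamma$-equivariant map $\KC'(y)\to\KC'(Y)$ is a quasi-isomorphism. By the functoriality of the boundary map, $\xi$ comes from $H_d(\KC(y)_N)$. Since $\KC_d(y)=0$, we again get $\pi(\xi)=0$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an integral proper $\bZ$-scheme of dimension $d\ge2$, and let $F$ be a constructible sheaf of finite abelian groups on $X$. There is a dense open $V_0\subset X$ with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For every open $V\subset V_0$ and every $n$, the map $H^n_c(V,F)\to H^n(V,F)$ is zero.
\item For every $\Sigma$ that contains $X\setminus V_0$ and every $n$, we have $\Sha^n(F)=0$, and the sequence
\[
0\to H^n(X-\Sigma,F)\to H^n(\bA^\Sigma,F)\to H^{2d-n}(X-\Sigma,F^D)^*\to0
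\]
is exact.
\end{enumerate}
\end{thm}

\begin{proof}
First take $\Sigma=X\setminus\{\eta\}$. We claim that $\Sha^n(M)=0$ for all $n$. By Proposition \ref{p-part} and primary decomposition, we may assume that $m$ is invertible in $K$. Proposition \ref{key} settles the degrees $n\ge d+1$. For $n\le d$, Theorem \ref{selfdual} gives $\Sha^n(M)\cong\Sha^{2d+1-n}(M^D)^*$, and we apply Proposition \ref{key} to $M^D$.

For (a), only the degrees $0\le n\le2d+1$ matter. The groups $H^n_c(V,F)$ are finite, so the claim and \eqref{sha-image} give a $V_1$ for which all the maps $H^n_c(V_1,F)\to H^n(K,M)$ vanish. By finiteness again, there is a dense open $V_0\subset V_1$ for which the maps $H^n_c(V_1,F)\to H^n(V_0,F)$ vanish. For $V\subset V_0$, the map in (a) factors through these.

In (b), the open $V_0$ is admissible, so $P^n(F)\to H^n(X-\Sigma,F)$ factors through the map in (a) for $V_0$. Now apply Theorem \ref{PT}.
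\end{proof}

Away from the middle degrees, only one of the outer terms of \eqref{short} survives.

\begin{cor}
Suppose that $d\ge2$, that $K$ is not formally real, and that $m$ is invertible in $K$. Then
\[
H^n(\bA_K,M)\cong\begin{cases}H^n(K,M)&\text{for }n\le d-2,\\ H^{2d-n}(K,M^D)^*&\text{for }n\ge d+2.\end{cases}
\]
In particular, $H^{2d-1}(\bA_K,\mu_m^{\otimes d})\cong\Gal(K^{\mathrm{ab}}/K)/m$ for $d\ge3$.
\end{cor}

\begin{proof}
The field $K$ has cohomological dimension $\le d+1$.
\end{proof}

\section{Arithmetic surfaces}\label{s-surf}

In this section $d=2$ and $\Sigma=X\setminus\{\eta\}$. For simplicity we assume that $X(\bR)=\emptyset$. Then conjugation acts freely on $X(\bC)$, so $\Phi(\Lambda)=0$. Every $\Phi(G)$ is a module over $\Phi(\Lambda)$, so $\Phi=0$. We let $x$ range over $\Sigma_0$ and $y$ over $\Sigma_1$.

\begin{pp}[The reciprocity complexes]
Write $H^n_I:=H^n(A_I(F))$. Explicitly,
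\[
\textstyle H^n_{02}=\varinjlim_U\prod_xH^n(U\times_X\Spec\cO^h_{X,x},F),\qquad H^n_{12}=\varinjlim_U\prod_yH^n(U\times_X\Spec\cO^h_{X,y},F),
\]
and $H^n_{012}$ is the iterated restricted product over the pairs $x\in\ov y$. The complex $\RG(\bA_K,M)$ is the fiber product of $A_{02}(F)$ and $A_{12}(F)$ over $A_{012}(F)$. Its Mayer--Vietoris sequence and \eqref{short} give, for each $n$, a complex
\begin{equation}\label{recip}
0\to H^n(K,M)\to H^n_{02}\oplus H^n_{12}\xrightarrow{\delta^n}H^n_{012}\to H^{3-n}(K,M^D)^*\to0.
\end{equation}
Let $h^n_0,\dotsc,h^n_3$ be its homology groups, read from left to right.
\end{pp}

\begin{cor}\label{four}
For every $n$ there are canonical isomorphisms $h^n_0\cong h^{n-1}_2$ and $h^n_1\cong h^{n-1}_3$.
\end{cor}

\begin{proof}
The group $H^n(\bA_K,M)$ contains $\operatorname{Coker}\delta^{n-1}$ with quotient $\Ker\delta^n$. By Theorem \ref{main}, it also contains $H^n(K,M)$ with quotient $H^{4-n}(K,M^D)^*$. Both $h^n_0$ and $h^{n-1}_2$ equal the intersection of these two subgroups. Both $h^n_1$ and $h^{n-1}_3$ equal the quotient by their sum.
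\end{proof}

\begin{eg}\label{brauer}
Let $X$ be regular and let $M=\mu_m$ with $m$ invertible in $K$. Then $h^2_0=\Br(X)[m]$. Indeed, the schemes that occur in $H^2_{02}$ and $H^2_{12}$ have trivial Picard groups, so their $H^2(-,\mu_m)$ embed into their Brauer groups. A class in $\Br(X)$ dies over $\cO^h_{X,x}$ because $\kappa(x)$ is finite. It dies over $\cO^h_{X,y}$ because the normalization of $\ov y$ has trivial Brauer group. Conversely, a class in $h^2_0$ extends over every $y$ by excision, and then over $X$ by purity.

By Corollary \ref{four}, $\Br(X)[m]\cong h^1_2$. In words, the Brauer group measures exactly the failure of the reciprocity law to characterize the sums of classes from $H^1_{02}$ and $H^1_{12}$ inside $H^1_{012}$.
\end{eg}

We finish by extending \cite[Thm.~2.18]{Ces15} to surfaces, for finite \'etale coefficients.

\begin{pp}[Parshin's rings]
Set
\[
\textstyle\cO_0:=\prod_x\widehat\cO_{X,x},\qquad\cO_1:=\prod_y\widehat\cO_{X,y},\qquad\cO_{01}:=\prod_y\big(\cO_0\otimes_{\cO_X}\cO_{X,y}\big)^\wedge,
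\]
where the last completion is $\mathfrak m_y$-adic. The spectrum of a product of rings over $X$ maps to $X$: partition the factors into finitely many families, each lying over an affine open. Since $X$ is separated, the map is determined by its restrictions to the factors. The adele rings are
\[
\bA_{02}:=\cO_0\otimes_{\cO_X}K,\qquad\bA_{12}:=\cO_1\otimes_{\cO_X}K,\qquad\bA_{012}:=\cO_{01}\otimes_{\cO_X}K.
\]
\end{pp}

The proof of the following lemma adapts the use of covers of bounded degree in \cite[\S2]{Ces15}.

\begin{lemma}\label{products}
Let $R=\prod_iR_i$, where each $R_i$ is a finite field, a global field, or the ring of finite adeles of a global field. For every locally constant constructible abelian sheaf $G$ on $\Spec R$,
\[
\textstyle H^n(R,G)\cong\prod_iH^n(R_i,G).
\]
\end{lemma}

\begin{proof}
Both sides are $\delta$-functors of $G$, and they agree for $n=0$ because $G$ is affine. By dimension shifting, it suffices to show that for $n>0$ each element of either side dies on some finite \'etale cover of $\Spec R$. Note that a product of free finite \'etale $R_i$-algebras of one fixed rank is finite \'etale over $R$.

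For the left side, consider the following property of a ring: every affine \'etale cover with fibers of degree $\le c$ is refined by a free finite \'etale cover of rank $c!$. Henselian local rings have this property, and it passes to products and to filtered direct limits. Hence $R$ has it, and every class of positive degree dies on a finite \'etale cover.

For the right side, let $r$ bound the orders of the stalks of $G$. Over a finite, local, or global field, a class of positive degree with coefficients of order $\le r$ dies over an \'etale algebra of a rank $c(r)$ that depends only on $r$. Indeed, extensions of bounded degree and d\'evissage reduce this to coefficients $\bZ/\ell\bZ$ over a field that has no real places and contains the $\ell$-th roots of unity. There the classes of degrees $1$ and $2$ die in extensions of degree $\le\ell$, and those of higher degree vanish.

For an adele ring, cohomology is a restricted product by \cite[Thm.~2.20]{Ces15}. We kill each local component by an \'etale algebra of rank $c(r)$, which may be taken unramified at almost all places, and these algebras assemble to a finite \'etale cover that kills the class. Taking the product over $i$ finishes the proof.
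\end{proof}

\begin{thm}\label{rings}
Compatibly with the maps from $\RG(K,M)$, we have
\[
\RG(\bA_K,M)\cong\RG(\Spec\bA_{02},M)\times_{\RG(\Spec\bA_{012},M)}\RG(\Spec\bA_{12},M).
\]
\end{thm}

\begin{proof}
Consider the square formed by $X$ and the spectra of $\cO_0$, $\cO_1$, and $\cO_{01}$. For an $X$-scheme $T$ and a constructible sheaf $G$ on $X$, let $S(T,G)$ be the total fiber of the cohomology of the base change of this square to $T$. By Theorem \ref{compare}, we need to identify $S(\Spec K,F)$ with $\Rlim_V\RG(X,F_V)$.

We first show that $S(X,G)\cong S(U,G)$ for every dense open $U$. We use formal gluing \cite[Thms.~5.4 and 6.4]{BM21}: if a ring map is an isomorphism modulo all powers of a finitely generated ideal $J$, then it induces an isomorphism on torsion cohomology with supports in $V(J)$. After filtering $X\setminus U$ by dimension, it suffices to show, for every $z\in\Sigma$, that the analogue of $S(\Spec\cO_{X,z},G)$ with supports over $z$ vanishes. Reduction modulo a coherent ideal commutes with products of rings. For $z=x$, the rings $\cO_1$ and $\cO_{01}$ therefore have empty fibers over $x$, while $\cO_{X,x}\to\cO_0\otimes\cO_{X,x}$ is an isomorphism modulo all powers of $\mathfrak m_x$. For $z=y$, both
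\[
\cO_{X,y}\to\cO_1\otimes\cO_{X,y}\qquad\text{and}\qquad\cO_0\otimes\cO_{X,y}\to\cO_{01}\otimes\cO_{X,y}
\]
are isomorphisms modulo all powers of $\mathfrak m_y$. In each case two parallel sides of the square become isomorphisms, so the total fiber vanishes.

It follows that
\[
S(\Spec K,F)\cong S(X,F)\cong\Rlim_VS(X,F_V).
\]
It remains to show that $\Rlim_V\RG(\Spec\cO_I,F_V)=0$ for each of the three rings $\cO_I$. Each is a product, over points $z$, of $\mathfrak m_z$-adically complete rings. Their reductions $R_z$ are $\kappa(x)$, $\kappa(y)$, and the ring of finite adeles of $\kappa(y)$, respectively. A product of Henselian pairs is Henselian, so Gabber's theorem \cite{Gab94} lets us replace $\cO_I$ by $\prod_zR_z$. Partition $X$ into finitely many affine strata on which $F_V$ is locally constant. Lemma \ref{products}, applied to each stratum, gives
\[
\textstyle\RG(\Spec\cO_I,F_V)\cong\prod_z\RG(\Spec R_z,F_V).
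\]
The factor indexed by $z$ vanishes as soon as $z\notin V$, so the limit over $V$ is zero.
\end{proof}

\begin{rem}\label{rings-rem}
For $d\ge3$, an analogue of Lemma \ref{products} would require uniform bounds of period--index type for the residue fields of $X$ of Kronecker dimension at least $2$. This is why in \S\ref{cube} we take cohomology before forming products.
\end{rem}

\appendix

\section{Global cohomology need not be closed or discrete for noncommutative groups}\label{app}

Question 4.13 of \cite{Ces15} asks whether the image of $H^1(S-\Sigma,G)$ in adelic cohomology is closed and discrete for every separated group scheme $G$ of finite type, and notes that this is open when $\Sigma$ consists of all the places. The answer is no. We globalize an example of a nonclosed orbit due to Gabber, Gille, and Moret-Bailly \cite{GGMB14}. Here cohomology is fppf and is topologized as in \cite[\S3.1]{Ces15}.

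\begin{prop}
Let $K$ be a global field of characteristic $p>0$, and let $G=\alpha_p\rtimes\bG_m$. The image of $H^1(K,G)$ in $H^1(\bA_K,G)$ is neither closed nor discrete.
\end{prop}

\begin{proof}
The group $H=\bG_a\rtimes\bG_m$ acts transitively on the affine line by $(b,a)\cdot z=a^pz+b^p$, and $G$ is the stabilizer of $0$. For a $K$-algebra $R$ we get a map $\delta\colon R\to H^1(R,G)$ whose fibers are the $H(R)$-orbits. In particular, $\delta(z)$ is trivial if and only if $z$ is a $p$-th power. The map $\delta$ is surjective for $R=K$ because $H^1(K,H)$ is trivial. It is continuous for $R=\bA_K$ by \cite[\S3.10]{Ces15}.

Choose $t\in K\setminus K^p$. The extensions $K_v/K$ are separable, so $t\notin K_v^p$ for every $v$. We have $\delta(a^pt)=\delta(t)$ for every idele $a$, and the ideles are dense in $\bA_K$. Hence $\delta(et)$ lies in the closure of the point $\delta(t)$ for every idempotent $e\in\bA_K$.

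With $e=0$, every neighborhood of the trivial class contains the nontrivial global class $\delta(t)$, so the image is not discrete. Now let $e$ vanish at exactly one place $v_0$. Then $\delta(et)$ is trivial at $v_0$ and nontrivial at every other place. A global class $\delta(z)$ that is trivial at $v_0$ has $z\in K\cap K_{v_0}^p=K^p$, so it is trivial everywhere. Thus $\delta(et)$ is not global, and the image is not closed.
\end{proof}

\end{document}
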